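\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newcommand{\eqn}[1]{eq.~(\ref{#1})}
\newcommand{\sect}[1]{Sect.~\ref{#1}}
\begin{document}

\title{Statistical Mechanics of Strongly Coupled Harmonic Swarms\\
and Conditions for Collective Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a swarm of active Brownian particles with harmonic attraction
becomes a canonical-dissipative system when the coupling is strong, also if
its center of mass moves. In the mean-field limit this yields all stationary
distributions and a free energy for the swarm velocity. The solution holds for
every noise intensity, in every space dimension, and for a class of friction
functions which contains the depot and the Rayleigh model. We prove that it
governs the stationary states at large finite coupling.

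The solution is used to determine when a noisy swarm can travel. Traveling
states exist in one, two and three dimensions, where they disappear
discontinuously at a finite critical noise. In four or more dimensions they do
not exist at any positive noise. In three dimensions, weak noise selects a
helical threshold state which moves at $1/\sqrt2$ times the free particle
speed, whatever the friction function. For Rayleigh friction we give explicit
bounds on the critical noise.
\end{abstract}
\maketitle

\section{Introduction}

Groups of birds, fish or insects can travel over long distances, but they can
also circle around one place. Physical swarm models ask which interactions
produce these modes of motion, and how much noise each mode tolerates.

Many models couple the velocity of a particle to that of its neighbors
\cite{vicsek,toner}. For a spatially homogeneous mean-field model of this kind,
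a free energy is known and the phase transition has been proved
\cite{barbaro}. A second class of models couples only the positions. Its
biological relevance, and the need for a theory of how attraction creates
directional order, are reviewed in \cite{strombom}. The simplest member of this
class is the \emph{harmonic swarm}, in which self-propelled particles are
attracted linearly to their center of mass. Mikhailov and Zanette \cite{mz}
found in one dimension that its translation breaks down at a critical noise.

Schweitzer, Ebeling and Tilch \cite{set} proposed to treat swarms as
\emph{canonical-dissipative systems}. Here the dissipation derives from a
potential $G$ that depends on invariants of motion, and the stationary
distribution is an exponential of $G$. They obtained in this way the velocity
distribution of particles without attraction. They also noted that the harmonic
swarm is not strictly of this type, and studied its traveling and rotating
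modes mainly by simulation.

The closest later result is due to Erdmann, Ebeling and Mikhailov \cite{eem}.
They derived an approximate distribution of the traveling swarm for Rayleigh
friction in two dimensions, assuming \emph{both} strong coupling and weak
noise. They observed the breakdown of translation numerically, but report that
they could not treat it analytically. Approximate reductions of the problem are
discussed in \cite{esg,review}, and three-dimensional swarms with Morse forces
were simulated in \cite{strefler}. Without noise, the stability of the planar
rotating and translating states has been proved \cite{kmp,popovici}. Popovici
\cite{popovici} also pointed out a continuous family of helical solutions in
three dimensions.

In this paper we keep the assumption of strong coupling, and remove the
restrictions on the noise, the dimension and the particular friction law. The
method of stochastic averaging which we use is classical
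\cite{khasminskii}. It has been extended to mean-field equations \cite{narita}
and to stationary measures of perturbed linear systems \cite{hk}, and Deng and
Zhu applied it to active particles in a fixed parabolic potential \cite{dz}. The
new point is that the internal motion and the velocity of the swarm
\emph{together} obey a gradient dynamics, whose potential can be analyzed in
general.

In \sect{2} we derive the stationary distributions and the free energy
(statement A below), and prove that they control large finite couplings (B). In
\sect{3} we show that translation ends discontinuously at a finite noise (C),
that it is impossible in $d\ge4$ dimensions (D), and that it occurs for $d\le3$
(E), with a universal threshold speed for $d=3$ (F). \sect{4} gives explicit
results for two friction functions. In \sect{5} we discuss the limits of the
theory.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
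\section{General Theory of the Strongly Coupled Swarm}
\label{2}
\subsection{Dynamics and Dissipative Potential}
\label{2.1}

The harmonic swarm consists of $N$ particles of unit mass in $d$ dimensions,
\begin{equation}
\label{model}
\dot{\bm r}_i=\bm p_i\;;\quad
\dot{\bm p}_i=-\bm f(\bm p_i)-a(\bm r_i-\bm R)+(2D)^{1/2}\bm\xi_i(t)\;;\quad
\bm f(\bm p)=g(p^2)\,\bm p .
\end{equation}
$\bm R$ is the center of mass, the $\bm\xi_i$ are independent standard white
noises, $D>0$, and $a=\omega^2$. We assume that the dissipation function $g$ is
smooth and satisfies
\begin{equation}
\label{assume}
0<g'\le{\rm const.}\;;\quad g(v_0^2)=0\ \mbox{ for some }v_0>0\;;\quad
g'(s)/g(s)\to0\ \mbox{ for }s\to\infty .
\end{equation}
This covers the supercritical depot model \cite{depot,set} and Rayleigh
friction. The friction force is a gradient, and its Jacobian is bounded below:
\begin{equation}
\label{G0}
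\bm f=\nabla_pG_0(p^2)\;;\quad G_0(s)=\frac12\int_{v_0^2}^s g(s')\,ds'\;;\quad
\nabla\bm f=g\,\mathbb I+2g'\,\bm p\bm p^T\ge g(0)\,\mathbb I .
\end{equation}
$G_0$ is convex, nonnegative, and vanishes only at $v_0^2$.

In the mean-field limit $N\to\infty$, averages over the swarm become
expectation values $\mean{\cdot}$. We introduce the swarm velocity
$\bm V=\mean{\bm p}$ and the internal variables $\bm u=\bm p-\bm V$,
$\bm y=\omega(\bm R-\bm r)$, $z=(\bm u,\bm y)$. Then $\mean z=0$ and
\begin{equation}
\label{mf}
\dot{\bm y}=-\omega\bm u\;;\quad
\dot{\bm u}=\omega\bm y-\bm f(\bm V+\bm u)+\mean{\bm f}+(2D)^{1/2}\bm\xi\;;\quad
\dot{\bm V}=-\mean{\bm f}.
\end{equation}
The conservative part preserves $H=|z|^2/2$. It rotates $z$ by the angle
$\theta=\omega t$ into
\begin{equation}
z_\theta=(\bm u_\theta,\bm y_\theta)
=(\bm u\cos\theta+\bm y\sin\theta,\;\bm y\cos\theta-\bm u\sin\theta).
\end{equation}
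An overbar will denote the average over $\theta$, and
$n(\theta)=(\cos\theta,\sin\theta)$. We define the \emph{dissipative potential}
of the swarm as
\begin{equation}
\label{G}
G(\bm V,z)=\overline{G_0(p_\theta^2)}\;;\quad \bm p_\theta=\bm V+\bm u_\theta .
\end{equation}
By construction $G$ is an invariant of the conservative motion. In particular
it is even in $z$. Convexity gives $G\ge G_0(V^2+H)$, so $G$ grows at least
quadratically in $z$.

To pass to strong coupling, we fix a finite time interval and an initial
distribution of $z$ with finite moments. The energy balance
\begin{equation}
\frac{d}{dt}\left(\frac{V^2}{2}+\mean H\right)=dD-\mean{g\,p^2}
\end{equation}
bounds $V$ and $\int|\mean{\bm f}|\,dt$ independently of $\omega$. Since
$\bm f\cdot\bm u$ is then bounded below, It\^o's formula for $(1+H)^k$ and
Gronwall's inequality bound all moments of $z$ in the same way. In the rotating
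frame, $Z(t)=z(t)_{-\omega t}$, we have
\begin{equation}
\dot Z=n(\omega t)\otimes\left[\mean{\bm f}-\bm f+(2D)^{1/2}\bm\xi\right].
\end{equation}
The moment bounds make the paths of $(\bm V,Z)$ tight. The integrated noise is
Gaussian, and its covariance $2D\int_0^t nn^T dt'$ tends to $Dt\,\mathbb I$.
Along uniformly convergent paths, the Riemann--Lebesgue lemma replaces the
drift by its average over $\theta$. Every limit for $\omega\to\infty$ therefore
solves
\begin{equation}
\label{avg}
\dot Z=-\nabla_zG+\mean{\nabla_zG}+D^{1/2}\,\Xi(t)\;;\quad
\dot{\bm V}=-\mean{\nabla_VG},
\end{equation}
where $\Xi$ is a $2d$-dimensional standard white noise. The solution is unique
by Gronwall's inequality. Indeed, the Hessian of $G$ in $(\bm V,z)$ is bounded
below by \eqn{G0}, and $\mean{\nabla_zG}$ drops out of the mean squared
distance between two solutions because $\mean Z=0$. Thus \eqn{avg} is the
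strong coupling limit. It is of canonical-dissipative type for every $\bm V$.

On finite time intervals the order of the limits in $N$ and $a$ does not
matter. Take $N$ independent solutions of \eqn{mf}, and shift all $\bm p_i$ and
all $\bm y_i$ so that their arithmetic means are $\bm V$ and $0$. The shifted
variables obey \eqn{model} up to additional forces and white noises, whose mean
squares and intensities are $O(1/N)$ uniformly in $\omega$. The harmonic terms
cancel in the mean squared distance to the true solution. By \eqn{G0} and
Gronwall's inequality, this distance stays $O(1/N)$ per particle.

\subsection{Stationary Distributions and Free Energy}
\label{2.2}

With $j=\nabla_z[G+(D/2)\ln\rho]$, the Fokker--Planck equation for the density
$\rho$ of $Z$ reads
$\partial_t\rho=\nabla_z\cdot[\rho\,(j-\mean j)]$. We define
\begin{equation}
\label{rho}
\rho_V(z)=\frac1{Q(V)}\exp\left(-\frac{2G(\bm V,z)}{D}\right);\quad
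Q(V)=\int dz\;e^{-2G/D}\;;\quad \Phi(V)=-\frac D2\ln Q(V).
\end{equation}
By isotropy, the \emph{free energy} $\Phi$ depends only on $V=|\bm V|$. In
terms of the Kullback entropy $K[\rho,\rho']=\int\rho\ln(\rho/\rho')$, let
\begin{equation}
\label{F}
\mathcal F=\int dz\;\rho\left(G+\frac D2\ln\rho\right)
=\Phi(V)+\frac D2K[\rho,\rho_V].
\end{equation}
An integration by parts gives
\begin{equation}
\label{Htheorem}
\frac{d\mathcal F}{dt}=-\mean{|j-\mean j|^2}-|\dot{\bm V}|^2\le0 .
\end{equation}
In a stationary state $j$ is therefore a constant vector, and
$\rho\propto\rho_V\exp(2j\cdot z/D)$. Since $\rho_V$ is even,
$j\cdot\mean z$ is a positive multiple of
$\int\rho_V\,(j\cdot z)\sinh(2j\cdot z/D)$. The constraint $\mean z=0$ thus
forces $j=0$.

From now on $\bm V=V\bm e_1$, and $\mean\cdot$ refers to $\rho_V$. As $\rho_V$
is invariant under $z\to z_\theta$, overbars may be dropped inside
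$\mean\cdot$. Hence
\begin{equation}
\label{Phi1}
\Phi'(V)=\mean{\partial_VG}=\mean{f_1(\bm V+\bm u)} .
\end{equation}
We arrive at the following solution.

\medskip\noindent{\bf (A)} \emph{The stationary states of the strongly coupled
swarm are exactly the distributions $\rho_V$, \eqn{rho}, with $\Phi'(V)=0$.
Strict local minima of $\Phi$ are stable. Strict local maxima are not
attracting.}\medskip

Stability means that the speed stays near its stationary value and
$K[\rho,\rho_V]$ stays small, if this is so initially. It follows from
eqs.~(\ref{F}), (\ref{Htheorem}) and $K\ge0$. For the same reason, a swarm
prepared in $\rho_V$ next to a strict maximum can never approach or cross it.
Maxima thus act as \emph{thresholds}.

We will need two identities. Integrating $z\cdot\nabla_z\rho_V$ by parts gives
$\mean{\bm f\cdot\bm u}=dD$. In a stationary state $\mean{\bm f}=0$, and so
\begin{equation}
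\label{virial}
\mean{g\,p^2}=dD\;;\quad V^2\le\mean{p^2}\le{\rm const.}\,(1+D).
\end{equation}
Further, let $J_k=\mean{(\partial\ln\rho_V/\partial u_k)^2}$. Integration by
parts gives $J_k=(2/D)\mean{\partial^2G/\partial u_k^2}$ and
$\mean{u_k\,\partial\ln\rho_V/\partial u_k}=-1$. With
$\overline{\cos^2\theta}=1/2$ and the Cauchy--Schwarz inequality, we find for
every $V$
\begin{equation}
\label{fisher}
\mean{\partial f_k/\partial p_k}=DJ_k\ge D/\mean{u_k^2}.
\end{equation}

\subsection{Stationary States at Finite Coupling}
\label{2.3}

Convergence on finite time intervals does not by itself say anything about the
stationary states of \eqn{mf}. We therefore treat these directly. A stationary
state with velocity $\bm V$ is an invariant distribution for the generator
\begin{equation}
\mathcal L=\omega\mathcal A+\mathcal B_V\;;\quad
\mathcal A=\bm y\cdot\nabla_u-\bm u\cdot\nabla_y\;;\quad
\mathcal B_V=-\bm f(\bm V+\bm u)\cdot\nabla_u+D\Delta_u ,
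\end{equation}
which describes one particle in a trap dragged with velocity $\bm V$. In this
subsection $D$ is fixed. All constants $C$ are uniform for $\omega\ge2$ and for
$V$ in a bounded interval.

\emph{Moments.} By \eqn{assume} there is an $\epsilon\in(0,1)$ with
$\bm f\cdot\bm u\ge2\epsilon(u^2+|\bm f|)-C$. For
$E=H-(\epsilon/\omega)\,\bm u\cdot\bm y\,(1+y^2)^{-1/2}$ we obtain
\begin{equation}
\mathcal LE\le dD-\bm f\cdot\bm u+\epsilon\,(u^2+1-|\bm y|+|\bm f|)
\le C-\epsilon\,(u^2+|\bm y|).
\end{equation}
Moreover $\mathcal Le^{\lambda E}=\lambda e^{\lambda E}(\mathcal LE+\lambda
D|\nabla_uE|^2)$ and $|\nabla_uE|^2\le2u^2+2$. The function
$W=\exp(\epsilon E/8D)$, which outgrows every polynomial, therefore satisfies
\begin{equation}
\label{drift}
\mathcal LW\le C-W\;;\quad \mathcal LW^2\le C-W^2 .
\end{equation}
In particular, $W^2$ has mean at most $C$ in every invariant distribution.

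\emph{Uniqueness.} We use Harris' theorem in the following form \cite{hm}. Let
a Markov kernel $P$ satisfy $PW\le qW+k$ with $q<1$. Suppose that for some
$S>2k/(1-q)$, the measures $P(z,\cdot)$ and $P(z',\cdot)$ have common mass at
least $\alpha>0$ whenever $W(z)+W(z')\le S$. Then $P$ strictly contracts
differences of probability measures in a norm
$\|\nu\|=\int(1+\beta W)\,d|\nu|$. Both $\beta>0$ and the contraction factor
depend only on $q,k,S,\alpha$.

Let $P_V$ be the transition probability for unit time. The first condition
follows from \eqn{drift}. For the second, note that the eigenvalues of
$\int_0^1n(\omega t)n(\omega t)^Tdt$ are $(1\pm\omega^{-1}\sin\omega)/2\ge1/4$.
Hence a force $\bm b(t)$ can steer a frictionless oscillator $\delta(t)$ from
$z'-z$ to $0$ in unit time, with $|\bm b|,|\delta|\le C|z-z'|$. If $z(t)$
starts at $z$, then $z(t)+\delta(t)$ starts at $z'$ and ends at $z(1)$. It obeys
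the same Langevin equation with the additional force
$\bm b+\bm f(\bm p+\delta_u)-\bm f(\bm p)$. Girsanov's theorem bounds
$K[P_V(z,\cdot),P_V(z',\cdot)]$ by $1/4D$ times the time integral of the mean
square of this force. By \eqn{drift} this is bounded for bounded $z,z'$. The
common mass is at least $e^{-K}/2$ \cite{tsybakov}. So $P_V$ is a contraction,
uniformly in $\omega$ and $V$, and there is a unique invariant distribution
$\pi_V$.

\emph{Dependence on $V$.} Girsanov's theorem also gives
$K[P_V(z,\cdot),P_{V'}(z,\cdot)]\le C|V-V'|^2W^2(z)$. For probability measures
$\mu,\mu'$, the Cauchy--Schwarz inequality and
$\int(\sqrt{d\mu}-\sqrt{d\mu'})^2\le K[\mu,\mu']$ \cite{tsybakov} yield
\begin{equation}
\|\mu-\mu'\|^2\le2K[\mu,\mu']\int(1+\beta W)^2\,d(\mu+\mu').
\end{equation}
Thus $\|P_V(z,\cdot)-P_{V'}(z,\cdot)\|\le C|V-V'|W^2(z)$. We insert this into
$\pi_V-\pi_{V'}=\pi_V(P_V-P_{V'})+(\pi_V-\pi_{V'})P_{V'}$ and use the
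contraction:
\begin{equation}
\label{lip}
\|\pi_V-\pi_{V'}\|\le C|V-V'| .
\end{equation}

Stationarity implies $\int\bm u\,d\pi_V=0$ and
$\omega\int\bm y\,d\pi_V=\int\bm f\,d\pi_V$. By uniqueness and symmetry the
last vector is parallel to $\bm e_1$. Consequently, $\pi_V$ is a stationary
state of \eqn{mf} if and only if the continuous function
\begin{equation}
F_a(V)=\int f_1(\bm V+\bm u)\,d\pi_V
\end{equation}
vanishes. By symmetry $F_a(0)=0$. Since $\mathcal LH=dD-\bm f\cdot\bm u$, the
bound (\ref{virial}) holds for all zeros of $F_a$ as well.

\emph{Strong coupling.} Let $\omega\to\infty$ while $V$ converges, and let
$\pi$ be a limit point of $\pi_V$, which exists by \eqn{drift}. We have
$\int\mathcal L\varphi\,d\pi_V=0$ for smooth $\varphi$ of compact support.
Division by $\omega$ shows that $\pi$ is invariant under $z\to z_\theta$. If
$\varphi$ is itself invariant, we get $\int\mathcal B_V\varphi\,d\pi=0$. For
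such $\varphi$,
$\nabla_u\varphi(z_\theta)=\cos\theta\,\nabla_u\varphi(z)+\sin\theta\,
\nabla_y\varphi(z)$, so that averaging over $\theta$ gives
\begin{equation}
\label{weak}
\int\left(-\nabla_zG\cdot\nabla_z\varphi+\frac D2\Delta_z\varphi\right)d\pi=0 .
\end{equation}
This operator commutes with the rotation, hence \eqn{weak} holds for all
$\varphi$. It generates a nonexplosive, nondegenerate diffusion. For such a
process \eqn{weak} implies that $\pi$ is invariant (Echeverr\'\i a's theorem
\cite{ek}), and the invariant distribution is unique. So $\pi=\rho_V\,dz$. By
\eqn{drift} the moments converge too, and $F_a\to\Phi'$ uniformly on bounded
intervals.

\emph{Small velocities.} It remains to exclude additional zeros of $F_a$ near
$V=0$. Let $\omega\to\infty$ and $V\to0$, and put $\nu=(\pi_V-\pi_0)/V$. Then
\begin{equation}
\label{split}
\frac{F_a(V)}V=\int\frac{f_1(\bm V+\bm u)-f_1(\bm u)}V\,d\pi_V
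+\int f_1(\bm u)\,d\nu .
\end{equation}
The first term tends to $\mean{\partial f_1/\partial p_1}$ at $V=0$. This equals
$\Phi''(0)$, because $G$ is even in $V$. By \eqn{lip}, $\|\nu\|\le C$, and
\begin{equation}
\omega\int\mathcal A\varphi\,d\nu=-\int\mathcal B_0\varphi\,d\nu
-\int\frac{(\mathcal B_V-\mathcal B_0)\varphi}{V}\,d\pi_V=O(1).
\end{equation}
Every limit point of $\nu$ is therefore rotation invariant, and hence even. As
$f_1$ is odd, the second term in \eqn{split} tends to zero. We have proved:

\medskip\noindent{\bf (B)} \emph{For each $D>0$, $F_a(V)/V\to\Phi'(V)/V$
uniformly for bounded $V>0$ as $a\to\infty$. If $\Phi'$ changes sign at
$V_*>0$, then \eqn{mf} has traveling states for all sufficiently large $a$,
which converge to $\rho_{V_*}$. If $\Phi'(V)/V$ is positive for all $V\ge0$,
then for all sufficiently large $a$ its only stationary state is at rest.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
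\section{Conditions for Collective Translation}
\label{3}

The existence of traveling swarms is now a question about the single function
$\Phi$. In this section we answer it using only \eqn{assume}.

\subsection{State of Rest and Critical Noise}
\label{3.1}

At $V=0$, \eqn{fisher} gives
\begin{equation}
\label{rest}
\Phi''(0)=\mean{\partial f_1/\partial p_1}\ge D/\mean{u_1^2}>0 .
\end{equation}
The swarm at rest is thus stable at every noise intensity.

Next suppose that $\Phi'(V)=0$ for some $V>0$. By \eqn{assume}, for every
$\varepsilon>0$ we have $g+2g'p_1^2\le\varepsilon g\,p^2+C_\varepsilon$.
Eqs.~(\ref{virial}), (\ref{fisher}) then give
$J_1\le\varepsilon d+C_\varepsilon/D$. So $J_1$ is arbitrarily small for large
$D$, independently of $V$. On the other hand, $\rho_V$ is even and $\bm f$ is
odd, hence
\begin{equation}
\label{sym}
\Phi'(V)=\frac12\mean{f_1(\bm u+\bm V)-f_1(\bm u-\bm V)}
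\ge\frac12\int_{-V}^V\mean{g(|\bm u+t\bm e_1|^2)}dt .
\end{equation}
The marginal density of $u_1$ is at most
$\int|\partial\rho_V/\partial u_1|\,dz\le J_1^{1/2}$. The event
$|u_1+t|\le2v_0$ therefore has probability at most $4v_0J_1^{1/2}$, and the
integrand in \eqn{sym} is at least
\begin{equation}
g(4v_0^2)-4v_0J_1^{1/2}\left[g(4v_0^2)-g(0)\right].
\end{equation}
For large $D$ this is positive, which contradicts $\Phi'(V)=0$.

We define the \emph{critical noise} $D_c$ as the supremum of all $D$ for which
a traveling state exists, and put $D_c=0$ if there is none. Suppose $D_c>0$. As
$D\to D_c$, the speeds are bounded above by \eqn{virial}. They are bounded away
from zero by \eqn{rest} and continuity. Hence $\Phi'$ has a zero $V_c>0$ at
$D_c$. This zero is degenerate, since otherwise it would persist for larger
$D$.

\medskip\noindent{\bf (C)} \emph{The state of rest is always stable, and no
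traveling branch bifurcates from it. The critical noise is finite. If it is
positive, translation ends discontinuously, at a speed $V_c>0$ with
$\Phi'(V_c)=\Phi''(V_c)=0$.}

\subsection{Four and More Dimensions}
\label{3.2}

We split $z$ into the longitudinal pair $x=(u_1,y_1)$ and the transverse
vectors $\bm u_\perp,\bm y_\perp\in\mathbb R^{d-1}$. Let $\Gamma$ be the
$2\times2$ matrix of scalar products of these two vectors. Then
\begin{equation}
\label{p2}
p_\theta^2=(V+x\cdot n)^2+n^T\Gamma n=n^TMn+2V\,x\cdot n\;;\quad
M=\Gamma+V^2\mathbb I+xx^T .
\end{equation}
For $d\ge3$, integrating out the orientation of the two vectors turns
$d\bm u_\perp d\bm y_\perp$ into a constant times $\Omega(\Gamma)\,d\Gamma$
\cite{muirhead}. Here
\begin{equation}
\label{wishart}
\Omega(\Gamma)=(\det\Gamma)^{(d-4)/2}
\end{equation}
for positive definite $\Gamma$, and $\Omega=0$ otherwise. We take $M$ instead of
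$\Gamma$ as the integration variable. Then $Q(V)\propto\tilde Q(V,V)$, with
\begin{equation}
\tilde Q(V_1,V_2)=\int d^2x\,d^3M\;\Omega(M-V_1^2\mathbb I-xx^T)\,
\exp\left[-\frac2D\,\overline{G_0(n^TMn+2V_2\,x\cdot n)}\right].
\end{equation}
For negative arguments $G_0$ is continued linearly.

For $d\ge4$ the exponent in \eqn{wishart} is nonnegative. Raising $V_1$ lowers
both eigenvalues of the argument of $\Omega$, so $\tilde Q$ does not increase
with $V_1$. The derivative of $\ln Q$ is therefore at most the derivative of
$\ln\tilde Q$ with respect to $V_2$. With $G_0'=g/2$ and the evenness of
$\rho_V$, this means
\begin{equation}
\Phi'(V)\ge\mean{g(p^2)\,u_1}
=\frac12\mean{\left[g(V^2+u^2+2Vu_1)-g(V^2+u^2-2Vu_1)\right]u_1}.
\end{equation}
Since $g$ is increasing, the right-hand side is positive for every $V>0$.
Together with \eqn{rest} and (B), we obtain:

\medskip\noindent{\bf (D)} \emph{For $d\ge4$ the strongly coupled swarm has no
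traveling state at any $D>0$, i.e. $D_c=0$. For each $D>0$ the same holds for
all sufficiently large finite $a$.}\medskip

We note that for $D=0$ the solution $\bm p_i=v_0\bm e_1$, $\bm r_i=\bm R$
exists in every dimension.

\subsection{Traveling Mode at Weak Noise}
\label{3.3}

For $d\le3$ we look for a minimum of $\Phi$ near $v_0$. We rescale
\begin{equation}
\label{scale}
\eta=\left[\frac D{g'(v_0^2)}\right]^{1/2};\quad V^2=v_0^2-\eta\kappa\;;\quad
x=\eta x'\;;\quad \Gamma=\eta\Gamma' .
\end{equation}
The scaled transverse energy and angular momentum are $h={\rm tr}\,\Gamma'/2$
and $\ell=(\det\Gamma')^{1/2}$. Eq.~(\ref{p2}) becomes
$p_\theta^2=v_0^2+\eta\tau$ with
\begin{equation}
\label{tau}
\tau(\theta)=-\kappa+2V\,x'\cdot n+n^T\Gamma'n+\eta\,(x'\cdot n)^2 ,
\end{equation}
and $2G/D=\overline{\psi(\tau)}$, where $\psi(\tau)=(2/D)\,G_0(v_0^2+\eta\tau)$.

We have $\psi(0)=\psi'(0)=0$. The second derivative
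$\psi''=g'(v_0^2+\eta\tau)/g'(v_0^2)$ is positive, bounded, and tends to $1$ as
$\eta\to0$. Hence $\psi\to\tau^2/2$, and $\psi\ge(|\tau|-1)/2$ for small
$\eta$. The zeroth and first Fourier coefficients of $\tau$ give
$\overline{|\tau|}\ge(h-\kappa+V|x'|)/2$. So the weight $e^{-2G/D}$ is dominated
by a function that decays exponentially in $h$ and $|x'|$. Up to two
derivatives with respect to $\kappa$ add only polynomial factors. By dominated
convergence, the scaled distribution and its moments converge to those of
\begin{equation}
\label{limit}
\rho\propto\exp\left[-v_0^2|x'|^2-\frac{(h-\kappa)^2}2-\frac{h^2-\ell^2}4\right].
\end{equation}
Likewise $Q/\eta^{d+1}$ converges with two derivatives, locally uniformly in
$\kappa$, to a multiple of the normalization integral $\zeta(\kappa)$ of
\eqn{limit}.

For $d=1$ we have $\zeta=e^{-\kappa^2/2}$, with its maximum at $\kappa_1=0$. For
$d=2$, $\ell=0$ and the transverse volume element is proportional to $dh$. For
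$d=3$, \eqn{wishart} makes it proportional to $dh\,d\ell$ on $0<\ell<h$. Thus
\begin{equation}
\label{zeta}
\zeta(\kappa)=\int_0^\infty w_d(h)\,e^{-(h-\kappa)^2/2}\,dh\;;\quad
w_2=e^{-h^2/4}\;;\quad w_3=\int_0^he^{(\ell^2-h^2)/4}\,d\ell .
\end{equation}
Each $w_d$ increases up to some $h_0\ge0$ and decreases beyond it. For $w_2$,
$h_0=0$. The function $w_3$ vanishes at $0$ and $\infty$ and obeys
$w_3'=1-hw_3/2$, so that $w_3''=-w_3/2<0$ at every critical point. An
integration by parts gives
\begin{equation}
e^{\kappa^2/2-\kappa h_0}\,\zeta'(\kappa)=w_d(0)\,e^{-\kappa h_0}
+\int_0^\infty w_d'(h)\,e^{-h^2/2+\kappa(h-h_0)}\,dh .
\end{equation}
The right-hand side has a negative derivative, because $(h-h_0)w_d'\le0$. So
$\zeta'$ has at most one zero, which is simple. Since $\zeta\to0$ for
$\kappa\to\pm\infty$, there is exactly one maximum $\kappa_d$, and it is
nondegenerate. It satisfies $\kappa_d=\mean h$ and persists for small $\eta$.

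\medskip\noindent{\bf (E)} \emph{For $d\le3$ and all sufficiently small $D$
there is a stable traveling state, so that $0<D_c<\infty$. Its limiting
distribution is \eqn{limit} with $\kappa=\kappa_d$, and}
\begin{equation}
\label{fast}
V^2=v_0^2-\kappa_d\,\eta+o(\eta)\;;\quad
\mean{u_\perp^2}=\kappa_d\,\eta+o(\eta)\;;\quad
\mean{u_1^2}=\frac{\eta^2}{2v_0^2}+o(\eta^2).
\end{equation}
\emph{The numbers $\kappa_d$ do not depend on the friction function.}\medskip

For $d=2$ and Rayleigh friction, eqs.~(\ref{limit}), (\ref{fast}) reduce to the
approximation of \cite{eem}, where $\kappa_2\approx0.94$ was found.

\subsection{Threshold Between Rest and Translation}
\label{3.4}

The two minima of $\Phi$ are separated by a barrier. By \eqn{p2}, $G$ vanishes
for $0<V<v_0$ if and only if
\begin{equation}
\label{helix}
x=0\;;\quad\Gamma=(v_0^2-V^2)\,\mathbb I .
\end{equation}
For $d\le2$ this is impossible, since $\Gamma$ has rank at most one. As
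$\Phi\to\min_zG$ for $D\to0$, the barrier then keeps a positive height.

For $d=3$, \eqn{helix} describes circular motion in the transverse plane. These
are the helical solutions of \cite{popovici}. They exist for every
$V\in(0,v_0)$, so only the noise can select among them.

Let $V$ vary in a compact subinterval of $(0,v_0)$. With a smooth cutoff we
restrict the integral $Q$ to a small neighborhood of the point (\ref{helix}), in
which $\Omega$ is smooth and $|x|\le1$. The remainder and its first two
derivatives in $V$ are exponentially small in $1/D$. In the neighborhood we put
$x=\eta x'$ and $\Gamma=(v_0^2-V^2)\mathbb I+\eta\Gamma'$, which gives \eqn{tau}
with $\kappa=0$. The first harmonic of $\tau$ controls $x'$. The even harmonics
control $\Gamma'+\eta x'x'^T$, and $\eta|x'|^2\le|x'|$. Hence
$\overline{|\tau|}\ge{\rm const.}\,(|x'|+|\Gamma'|)$, and dominated convergence
applies as before.

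The exponent tends to $-V^2|x'|^2-\overline{(n^T\Gamma'n)^2}/2$. The integral
over $x'$ gives $\pi/V^2$, the integral over $\Gamma'$ gives a constant, and
$\Omega\to(v_0^2-V^2)^{-1}$. Therefore
\begin{equation}
\label{entropic}
\frac{Q(V)}{\eta^5}\to\frac{\rm const.}{V^2\,(v_0^2-V^2)}\;;\quad
\frac{\Phi'(V)}D\to\frac{v_0^2-2V^2}{V\,(v_0^2-V^2)} ,
\end{equation}
where the first limit holds with two derivatives. At the traveling minimum $Q$
is of order $\eta^4$, so the barrier is $(D/2)\ln(1/\eta)+O(D)$.

\medskip\noindent{\bf (F)} \emph{For $d=3$ and small $D$ there is a second
traveling state, a maximum of $\Phi$, whose speed tends to $v_0/\sqrt2$ for
every friction function. No other speed in $(0,v_0)$ is a limit of stationary
speeds. In this limit the particles move on helices of radius $v_0/\sqrt{2a}$,
inclined by $45^\circ$ to the axis. The height of this maximum above the
traveling minimum is $(D/4)\ln(1/D)+O(D)$.}

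%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Swarms with Particular Dissipation Functions}
\label{4}
\subsection{Particles with an Energy Depot}
\label{4.1}

The dissipation function used in \cite{set} is $g(s)=\gamma_0-s_0/(b+s)$, where
$b=c/d_2$ in the notation of that paper and $v_0^2=s_0/\gamma_0-b$.
Eq.~(\ref{rho}) becomes
\begin{equation}
\label{rhodepot}
\rho_V\propto\mathcal M^{s_0/D}\exp\left(-\frac{\gamma_0H}D\right);\quad
\ln\mathcal M=\overline{\ln(b+p_\theta^2)} .
\end{equation}
The prefactor can be found algebraically. With $\bm q=(\bm u-i\bm y)/2$ and
$\chi=e^{i\theta}$, the product $\chi^2(b+p_\theta^2)$ is the quartic
$b\chi^2+(\bm q\chi^2+\bm V\chi+\bm q^*)^2$. For $\bm q\cdot\bm q\ne0$ it has
two roots $\chi_1,\chi_2$ outside the unit circle, and Jensen's formula gives
$\mathcal M=|\bm q\cdot\bm q|\,|\chi_1\chi_2|$. Eq.~(\ref{rhodepot}) extends the
free-particle distribution of \cite{set} to the interacting, moving swarm.

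At rest, $p_\theta^2$ oscillates around $H$ with the amplitude
$(H^2-aL^2)^{1/2}$, where $L$ is the modulus of the angular momentum about the
center of mass. This gives
\begin{equation}
\mathcal M=\frac12\left(b+H+\sqrt{b^2+2bH+aL^2}\right).
\end{equation}
For $d=2$ this special case is the fixed-trap problem of \cite{dz}. The maxima
lie at $H=v_0^2$, $L=v_0^2/\sqrt a$, i.e. on the two limit cycles observed in
\cite{set}.

For the traveling mode we use $g'(v_0^2)=\gamma_0^2/s_0$ and
$\mean{y_k^2}=\mean{u_k^2}$. By \eqn{fast}, the mean squared extensions of the
swarm across and along its direction of motion are, at weak noise,
\begin{equation}
S_\perp\simeq\frac{\kappa_d\sqrt{s_0D}}{a\,\gamma_0}\;;\quad
S_\parallel\simeq\frac{s_0D}{2a\,\gamma_0^2v_0^2}.
\end{equation}

\subsection{Rayleigh Friction and Bounds on the Critical Noise}
\label{4.2}

For $g(s)=s-1$, the model of \cite{mz,eem}, the potential is a polynomial in the
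invariants. With $H_k=(u_k^2+y_k^2)/2$,
\begin{equation}
\label{Gray}
G=\frac14\left(V^2-1+H\right)^2+V^2H_1+\frac18\left(H^2-aL^2\right).
\end{equation}
Let $m_\parallel=\mean{u_1^2}$, and let $m_\perp$ be the variance of one
transverse velocity component. Then
\begin{equation}
\label{selfc}
\Phi'(V)=V\left[V^2-1+3m_\parallel+(d-1)\,m_\perp\right].
\end{equation}
In a traveling state the bracket vanishes, so $\mean{p^2}-1=-2m_\parallel$. We
insert this and $\partial f_k/\partial p_k=p^2-1+2p_k^2$ into \eqn{fisher}:
\begin{equation}
2V^2m_\parallel\ge D\;;\quad 2m_\perp(m_\perp-m_\parallel)\ge D .
\end{equation}
Thus $m_\perp>m_\parallel$. The flattening along the direction of motion,
derived in \cite{eem} for weak noise, holds for \emph{every} traveling state.
The second inequality also implies $m_\perp\ge m_\parallel/2+\sqrt{D/2}$, and
hence
\begin{equation}
1\ge\frac D{2m_\parallel}+\frac{d+5}2\,m_\parallel+(d-1)\sqrt{\frac D2}
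\ge\sqrt D\left(\sqrt{d+5}+\frac{d-1}{\sqrt2}\right).
\end{equation}
This gives $D_c\le1/6$ for $d=1$, $D_c<0.089$ for $d=2$, and $D_c\le1/18$ for
$d=3$.

For $d=2$ we can also bound $D_c$ from below. Let $h_k=H_k/\sqrt D$,
$\sigma=V^2/\sqrt D$, $\kappa=(1-V^2)/\sqrt D$, and let $\phi$ be the phase
difference of the two oscillations. With respect to $dh_1\,dh_2\,d\phi$,
\begin{equation}
\label{rho2}
\rho_V\propto\exp\left[-\frac34(h_1^2+h_2^2)
-\left(1+\frac{\cos2\phi}2\right)h_1h_2+(\kappa-2\sigma)h_1+\kappa h_2\right],
\end{equation}
and $\Phi'$ has the sign of $\mean{3h_1+h_2}-\kappa$.

Let $m(t)$ be the mean of the density $\propto\exp(-3h^2/4+th)$ on $h>0$. It
increases with $t$. The mixed term in \eqn{rho2} only lowers the linear
coefficient of each conditional distribution. Hence
$\mean{h_1}\le m(\kappa-2\sigma)$ and $\mean{h_2}\le m(\kappa)$. For
$D\le4/121$ we choose $\kappa=5/2$, so that $\sigma\ge3$. An integration by
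parts gives $3m^2/2-tm\le1$, and thus $m(-7/2)<0.26$. With the standard normal
distribution function $\mathcal N$,
\begin{equation}
m(5/2)=\frac53+\frac{e^{-25/12}}{\sqrt{3\pi}\;\mathcal N(5/\sqrt6)}<1.71 .
\end{equation}
So $\mean{3h_1+h_2}<2.49<\kappa$, and $\Phi'<0$ at this speed. By \eqn{selfc},
$\Phi'>0$ for $V\ge1$. As $\Phi$ is analytic, it has a strict minimum in
between. A stable traveling state therefore exists for every $D\le4/121$, and
\begin{equation}
\label{bracket}
0.033<D_c<0.089\qquad(d=2).
\end{equation}
The simulations in \cite{eem}, with $N=300$ and $a=100$, located the breakdown
between $0.067$ and $0.070$. This lies within the interval (\ref{bracket}); we
do not claim a closer agreement.

The planar threshold at weak noise follows by minimizing \eqn{Gray}. The best
phase difference turns the last term into $(H_1-H_2)^2/8$, which leaves a convex
quadratic function of $H_1,H_2\ge0$. For $V^2\le1/4$ its minimum is at
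$H_1=1/2-2V^2$, $H_2=1/2$, and equals $(2V^2-5V^4)/4$. For $1/4\le V^2\le1$ it
is at $H_1=0$, $H_2=2(1-V^2)/3$, and equals $(1-V^2)^2/12$. The top of the
barrier thus tends to $V=1/\sqrt5$, and its height to $1/20$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{5}

At strong coupling, the canonical-dissipative description proposed in
\cite{set} extends to the interacting swarm in all its stationary modes. The
appropriate dissipative potential is the average of the one-particle potential
over an orbit of the conservative motion. Other global couplings can be added.
For instance, the momentum coupling of \cite{set} is a force
$-k(\bm V-\bm P_1)$ which is the same for all particles. It leaves $\rho_V$
unchanged and adds $k|\bm V-\bm P_1|^2/2$ to $\Phi$.

The main physical consequence is that strong harmonic attraction sustains the
translation of a noisy swarm precisely in the dimensions $d\le3$. On a line or
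in the plane, particles cannot keep their preferred speed while the swarm slows
down, and this creates a barrier of finite height. In three dimensions they can
do so by moving on helices. The remaining barrier is of entropic origin: in
\eqn{entropic}, the factor $V^{-2}$ favors slow swarms and the factor
$(v_0^2-V^2)^{-1}$ favors fast ones. For $d\ge4$ the transverse phase space no
longer favors fast swarms, and the barrier is lost.

Finally, we state what has not been shown. The stationary results concern the
mean-field limit, so rare transitions between the modes of a finite swarm are
not described. Statement (B) gives existence and nonexistence for $a$ above a
bound which depends on $D$ and which we have not estimated. Accordingly, the
weak-noise formulas take $a\to\infty$ before $D\to0$. They do not apply
quantitatively to the simulations of \cite{set}, where $a=1$ and $\gamma_0=20$.
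Stability has been proved for the limiting dynamics, \eqn{avg}, only. We have
also not shown that traveling states exist for every $D$ below $D_c$. Whether
the critical dimension four and the threshold $v_0/\sqrt2$ persist for all
coupling strengths remains open.

\end{document}
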